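# A short proof that the topological form is the Pfaffian form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balduf and Hu proved that the topological form of a connected graph equals its Pfaffian form, up to an explicit constant. Their proof expands both forms over spanning trees and matches Dodgson polynomials and signs. We give a direct proof of about one page, including the constant and the sign. In a frame adapted to cycles and cuts, the topological form is the Gaussian average of a single wedge product. That average is the Pfaffian of a covariance matrix, which is a constant multiple of $d\Lambda\,\Lambda^{-1}d\Lambda$.

## 1. The theorem

Let $G$ be a finite connected graph; multiple edges and self-loops are allowed. Its edges are directed and labelled $1,\dots,m$, and its vertices are $v_1,\dots,v_n,v_\star$. The loop number is $\ell=m-n$. We use three integer matrices with rows indexed by edges.

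* The *reduced incidence matrix* $B$, of size $m\times n$, is defined by $(Bx)_e=x_{\mathrm{head}(e)}-x_{\mathrm{tail}(e)}$, where $x\in\mathbb R^n$ and $x_{v_\star}=0$.
* A *cycle matrix* $C$, of size $m\times\ell$, has as columns a basis of the lattice $H_1(G;\mathbb Z)=\{z\in\mathbb Z^m:B^{\mathsf T}z=0\}$.
* A *path matrix* $P$, of size $m\times n$, has as its $j$-th column the signed edge vector of a path from $v_\star$ to $v_j$.

The matrix $B^{\mathsf T}$ is the boundary map with the $v_\star$-coordinate omitted. A cycle has boundary $0$ and the $j$-th path has boundary $v_j-v_\star$, so

$$
B^{\mathsf T}C=0,\qquad B^{\mathsf T}P=I_n. \tag{1}
$$

Give each edge a parameter $a_e>0$, and put

$$
D=\operatorname{diag}(a_1,\dots,a_m),\qquad s=D^{-1/2}Bx,\qquad \Lambda=C^{\mathsf T}DC .
$$

The *topological form* [4, 5] and the *Pfaffian form* [3], normalized as in [2], are the following $\ell$-forms in the variables $a_e$:

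$$
\alpha_G=\frac1{\pi^{m/2}}\int_{x\in\mathbb R^n}e^{-|s|^2}\,ds_1\wedge\dots\wedge ds_m,
\qquad
\phi_G=\frac{\operatorname{Pf}(d\Lambda\,\Lambda^{-1}d\Lambda)}{(-2\pi)^{\ell/2}\sqrt{\det\Lambda}} .
$$

Here $d$ acts on both $a$ and $x$. The integral keeps the terms of the form $\omega\wedge dx_1\wedge\dots\wedge dx_n$ and integrates the coefficients of $\omega$ over $x$. Matrices of forms are multiplied using the wedge product. A Pfaffian of odd size is $0$, so $\phi_G=0$ for odd $\ell$. Empty determinants, Pfaffians and products are $1$.

**Theorem** (Balduf–Hu [2, Theorem 1]). *For every connected graph $G$, with any loop number $\ell\ge0$, and all choices of $C$ and $P$,*

$$
\alpha_G=\frac{\det(C\,|\,P)}{2^{\ell}}\;\phi_G .
$$

*The determinant $\det(C\,|\,P)$ equals $\pm1$ and does not depend on $P$.*

## 2. Previous work and what is new

To my knowledge, the only proof in the literature is that of Balduf and Hu [2]. It has three parts.

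1. It quotes the formula of Balduf and Gaiotto [1, Theorem 1] for $\alpha_G$ as a sum, over spanning trees and permutations, of products of Dodgson polynomials. That formula is obtained by expanding the integrand over trees and evaluating the Gaussian moments tree by tree.
2. It derives a similar expansion of $\phi_G$. This uses the matrix-tree theorem, Dodgson formulas for the inverse Laplacians, and the Ishikawa–Wakayama minor summation formula for Pfaffians [6].
3. It matches the two sums by a sign identity between complementary minors of $B$ and $C$.

The contribution of this note is a proof that needs none of these three parts. Neither form is expanded. The key step is to differentiate the cycle relations $C^{\mathsf T}D^{1/2}s=0$ *before* integrating. This produces $\ell$ combinations of the $ds_e$ that contain no $dx$, so the relevant part of the integrand becomes a single product.

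The proof uses only matrix algebra, the Gaussian integral, integration by parts, and the expansion of a Pfaffian along a row. It treats trees, self-loops and odd $\ell$ together with all other cases. It also applies unchanged to real matrices that do not come from graphs (Section 5).

Some ingredients are known, and are reproved here. The lemma in Section 3 is the Isserlis–Wick formula [7] for one-forms. The block-matrix identities in Steps 1 and 4 appear, in equivalent forms, in [2, §§3.2–3.3]. The idea that Gaussian or spherical averages produce Pfaffians is familiar from the work of Weyl [10], Mathai–Quillen [8] and Nicolaescu–Savale [9]. No result from these papers is assumed.

## 3. Wick's formula for one-forms

Let $L$ be a positive definite symmetric $n\times n$ matrix. For a polynomial $f(x)$, whose coefficients may be differential forms in $a$, define the Gaussian average

$$
\langle f\rangle=\frac{\sqrt{\det L}}{\pi^{n/2}}\int_{\mathbb R^n}f(x)\,e^{-x^{\mathsf T}Lx}\,d^nx ,
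\qquad\text{so that }\langle1\rangle=1 .
$$

**Lemma.** *Let $N$ be an $\ell\times n$ matrix of one-forms in $a$, independent of $x$, and let $\xi=Nx$. Then*

$$
\langle\xi_1\wedge\dots\wedge\xi_\ell\rangle=\operatorname{Pf}K,
\qquad\text{where } K=\tfrac12\,NL^{-1}N^{\mathsf T}.
$$

*Proof.* The entries of $K$ are two-forms, so they commute. The matrix $K$ is skew-symmetric because $L^{-1}$ is symmetric and one-forms anticommute. For $\ell=0$ both sides are $1$, and for $\ell=1$ both are $0$.

Let $\ell\ge2$. Integration by parts gives

$$
\langle x_uf\rangle=\tfrac12\sum_v(L^{-1})_{uv}\,\langle\partial f/\partial x_v\rangle .
$$

Take $f=\xi_2\wedge\dots\wedge\xi_\ell$, multiply on the left by $N_{1u}$, and sum over $u$. The derivative replaces one factor $\xi_j$ by $N_{jv}$, which we move to the left past $j-2$ one-forms. The result is

$$
\langle\xi_1\wedge\dots\wedge\xi_\ell\rangle
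=\sum_{j=2}^{\ell}(-1)^jK_{1j}\wedge
\langle\xi_2\wedge\dots\wedge\widehat{\xi_j}\wedge\dots\wedge\xi_\ell\rangle ,
$$

where the hat marks an omitted factor. By induction, the right side is the expansion of $\operatorname{Pf}K$ along its first row. $\square$

## 4. Proof of the theorem

**Step 1: the frame.** Put

$$
U=D^{1/2}C,\qquad W=D^{-1/2}B,\qquad M=(U\,|\,W),\qquad L=W^{\mathsf T}W .
$$

Then $s=Wx$ and $|s|^2=x^{\mathsf T}Lx$. By (1) we have $U^{\mathsf T}W=0$, so the square matrix $M$ satisfies

$$
M^{\mathsf T}M=\begin{pmatrix}\Lambda&0\\0&L\end{pmatrix}.
$$

The columns of $C$ are independent by definition, and those of $B$ by (1). Hence $\Lambda$ and $L$ are positive definite and $M$ is invertible. Let $\varepsilon$ be the sign of $\det M$. Taking determinants, and writing out $M(M^{\mathsf T}M)^{-1}M^{\mathsf T}=I_m$, gives

$$
\det M=\varepsilon\sqrt{\det\Lambda\,\det L},
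\qquad
U\Lambda^{-1}U^{\mathsf T}+WL^{-1}W^{\mathsf T}=I_m . \tag{2}
$$

**Step 2: the integrand.** Differentiating $U^{\mathsf T}s=0$ and $s=Wx$ gives

$$
U^{\mathsf T}ds=-dU^{\mathsf T}\,Wx=:\xi,
\qquad
W^{\mathsf T}ds=L\,dx+W^{\mathsf T}dW\,x .
$$

These are the $m$ components of $M^{\mathsf T}ds$, and $dx$ occurs only in the term $L\,dx$. Wedging the components in order, we obtain

$$
\det M\;ds_1\wedge\dots\wedge ds_m
=\det L\;\,\xi_1\wedge\dots\wedge\xi_\ell\wedge dx_1\wedge\dots\wedge dx_n+\cdots,
$$

where the omitted terms have fewer than $n$ factors $dx_v$ and do not contribute to $\alpha_G$. Multiply by $\pi^{-m/2}e^{-x^{\mathsf T}Lx}/\det M$ and integrate over $x$. By (2) and the Lemma with $N=-dU^{\mathsf T}W$,

$$
\alpha_G
=\frac{\sqrt{\det L}}{\pi^{\ell/2}\det M}\,\langle\xi_1\wedge\dots\wedge\xi_\ell\rangle
=\frac{\varepsilon\,\operatorname{Pf}K}{\pi^{\ell/2}\sqrt{\det\Lambda}},
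\qquad
K=\tfrac12\,dU^{\mathsf T}\,WL^{-1}W^{\mathsf T}\,dU. \tag{3}
$$

**Step 3: the covariance.** Since $U_{ei}=\sqrt{a_e}\,C_{ei}$ and $C$ is constant,

$$
(dU^{\mathsf T}dU)_{ij}=\sum_eC_{ei}C_{ej}\;d\sqrt{a_e}\wedge d\sqrt{a_e}=0,
$$

$$
dU^{\mathsf T}\,U=U^{\mathsf T}dU=\tfrac12\,C^{\mathsf T}dD\,C=\tfrac12\,d\Lambda .
$$

The second identity in (2) therefore gives

$$
K=\tfrac12\,dU^{\mathsf T}\bigl(I_m-U\Lambda^{-1}U^{\mathsf T}\bigr)\,dU
=-\tfrac18\,d\Lambda\,\Lambda^{-1}d\Lambda . \tag{4}
$$

For odd $\ell$, equation (3) shows that $\alpha_G=0=\phi_G$. For even $\ell$, the Pfaffian is homogeneous of degree $\ell/2$, so (3) and (4) give

$$
\alpha_G=\varepsilon\,\frac{\operatorname{Pf}(d\Lambda\,\Lambda^{-1}d\Lambda)}{(-8\pi)^{\ell/2}\sqrt{\det\Lambda}}
=\frac{\varepsilon}{2^\ell}\,\phi_G .
$$

**Step 4: the sign.** For every $z\in\mathbb Z^m$, the vector $z-PB^{\mathsf T}z$ lies in $H_1(G;\mathbb Z)$ by (1). So the $m$ columns of $(C\,|\,P)$ generate $\mathbb Z^m$, and $\det(C\,|\,P)=\pm1$. Again by (1),

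$$
M^{\mathsf T}D^{1/2}\,(C\,|\,P)
=\begin{pmatrix}C^{\mathsf T}D\\ B^{\mathsf T}\end{pmatrix}(C\,|\,P)
=\begin{pmatrix}\Lambda&C^{\mathsf T}DP\\0&I_n\end{pmatrix}.
$$

The right side has positive determinant, so $\det(C\,|\,P)=\varepsilon$. Since $M$ does not involve $P$, this value is independent of $P$. The theorem is proved. $\blacksquare$

## 5. Remarks

The proof above does not depend on this section.

**Beyond graphs.** Steps 1–3 use only that $B$ and $C$ are constant, have independent columns, and satisfy $B^{\mathsf T}C=0$. The sign $\varepsilon$ is constant on the connected set $\mathbb R_{>0}^m$, so it can be read off at $D=I_m$. This proves the following extension.

**Corollary.** *Let $B$ and $C$ be real matrices of sizes $m\times n$ and $m\times\ell$, with $n+\ell=m$, both of full column rank, and with $B^{\mathsf T}C=0$. Define $\alpha$ and $\phi$ by the formulas of Section 1. Then*

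$$
\alpha=2^{-\ell}\operatorname{sgn}\det(C\,|\,B)\;\phi .
$$

This covers arbitrary real bases of the cycle space, disconnected graphs with one vertex pinned in each component, and real realizations of matroids.

**A check of the constant and sign.** Let $G$ consist of three parallel edges from $v_\star$ to $v_1$. Take the cycles $(1,0,-1)^{\mathsf T}$ and $(0,1,-1)^{\mathsf T}$, and $P=(0,0,1)^{\mathsf T}$, so that $\det(C\,|\,P)=1$. Write

$$
\psi=\det\Lambda=a_1a_2+a_2a_3+a_3a_1,\qquad
\Omega=a_1\,da_2\wedge da_3+\text{cyclic}.
$$

Here $s=xb$ with $b_e=a_e^{-1/2}$. The definition of $\alpha_G$ gives directly

$$
\alpha_G=\frac{b_1\,db_2\wedge db_3+\text{cyclic}}{\pi^{3/2}}\int_{\mathbb R}x^2e^{-|b|^2x^2}dx
=\frac{\Omega}{8\pi\,\psi^{3/2}} .
$$

Multiplying $2\times2$ matrices gives $(d\Lambda\,\Lambda^{-1}d\Lambda)_{12}=-\Omega/\psi$. Hence $\phi_G=\Omega/(2\pi\psi^{3/2})=4\alpha_G$, as the theorem states.

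**Geometric meaning.** The columns of $U$ span a subbundle of the trivial Euclidean bundle $\mathbb R^m$ over the space of parameters $a$. In the frame $U$, its induced connection is $\Lambda^{-1}U^{\mathsf T}dU=\frac12\Lambda^{-1}d\Lambda$, with curvature $F=-\frac14(\Lambda^{-1}d\Lambda)^2$. Equation (4) reads $2K=\Lambda F$, which is Gauss's equation for this subbundle. Equation (3) then says that $\alpha_G$ is its Euler form, up to orientation. This is a pointwise counterpart of the Gaussian description of Euler forms in [9, Theorem 2.1]. The factor $2^{-\ell}$ in the theorem comes from the $\frac14$ in the curvature.

## References

1. P.-H. Balduf and D. Gaiotto, *Combinatorial proof of a non-renormalization theorem*, arXiv:2408.03192.
2. P.-H. Balduf and S. Hu, *The topological form is the Pfaffian form*, Documenta Mathematica (2025), doi:10.4171/DM/1039; arXiv:2503.09558. Numbering refers to the arXiv version.
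3. F. Brown, S. Hu and E. Panzer, *Unstable cohomology of $\mathsf{GL}_{2n}(\mathbb Z)$ and the odd commutative graph complex*, arXiv:2406.12734.
4. K. Budzik, D. Gaiotto, J. Kulp, J. Wu and M. Yu, *Feynman diagrams in four-dimensional holomorphic theories and the Operatope*, arXiv:2207.14321.
5. D. Gaiotto, J. Kulp and J. Wu, *Higher operations in perturbation theory*, arXiv:2403.13049.
6. M. Ishikawa and M. Wakayama, *Minor summation formula of Pfaffians*, Linear and Multilinear Algebra 39 (1995), 285–305.
7. L. Isserlis, *On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables*, Biometrika 12 (1918), 134–139.
8. V. Mathai and D. Quillen, *Superconnections, Thom classes, and equivariant differential forms*, Topology 25 (1986), 85–110.
9. L. I. Nicolaescu and N. Savale, *The Gauss–Bonnet–Chern theorem: a probabilistic perspective*, arXiv:1404.5206.
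10. H. Weyl, *On the volume of tubes*, American Journal of Mathematics 61 (1939), 461–472.
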